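\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\I}{\mathbb I}
\newcommand{\reg}{\mathrm{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A short proof for I-favorable spaces]
{A short proof of the external characterization of I-favorable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{open-open game, $\mathrm I$-favorable spaces, $\pi$-regular
embeddings, skeletal maps}

\subjclass{Primary 54C10; Secondary 54B35, 91A44}

\begin{abstract}
Valov proved that three properties of a Tychonoff space are
equivalent: being $\mathrm I$-favorable with respect to co-zero sets,
having only $\pi$-regular $C^*$-embeddings, and being skeletally
generated. We give a short self-contained proof. The $\pi$-regular
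operator is built from a winning strategy by one recursive formula,
without compactifications, well-ordered inverse systems or ranks of
open sets. The argument also gives the later version of the theorem
for arbitrary embeddings.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are non-empty and Tychonoff, maps between them are
continuous, and inverse systems are indexed by directed sets. We write
$\mathcal T_X$ for the topology of $X$ and $\I$ for $[0,1]$.

The open-open game and the $\mathrm I$-favorable spaces go back to
P.~Daniels, K.~Kunen and H.~Zhou \cite{dkz}; the rules are recalled in
Section 2. A.~Kucharski and S.~Plewik \cite{kp1}, \cite{kp2} described
the compact $\mathrm I$-favorable spaces by means of inverse systems
with skeletal bonding maps. V.~Valov \cite{v1} treated all Tychonoff
spaces and added an external description, analogous to the one
L.~Shirokov \cite{s} had found for $\kappa$-metrizable compacta. Our
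purpose is to give a short proof of this result
\cite[Theorem 1.1]{v1}:

\begin{thm}\label{main}
The following properties of a space $X$ are equivalent:
\begin{itemize}
\item[(i)] $X$ is $\mathrm I$-favorable with respect to co-zero sets;
\item[(ii)] $X$ is $\pi$-regularly embedded in each space that
contains it as a $C^*$-embedded subspace;
\item[(iii)] $X$ is skeletally generated.
\end{itemize}
\end{thm}

Let $X\subset Y$ and let $\mathcal P$ be a family of non-empty open
subsets of $X$. A \emph{$\pi$-regular operator on $\mathcal P$} is a
function $\reg\colon\mathcal P\to\mathcal T_Y$ such that, for all
$U,V\in\mathcal P$,
\begin{itemize}
\item[(1)] $\reg(U)\cap X$ is contained in $U$ and dense in $U$;
\item[(2)] $U\cap V=\varnothing$ implies
$\reg(U)\cap\reg(V)=\varnothing$.
\end{itemize}
The embedding $X\subset Y$ is \emph{$\pi$-regular} if some $\pi$-base
$\mathcal B$ of $X$ carries such an operator. In that case
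$G\mapsto\bigcup\{\reg(U):U\in\mathcal B,\ U\subset G\}$ satisfies (1)
and (2) on all of $\mathcal T_X$.

A map $f\colon X\to Z$ is \emph{skeletal} if $\overline{f(G)}$ has
non-empty interior whenever $G\subset X$ is open and non-empty. We
call $X$ \emph{skeletally generated} if some inverse system
$S=\{X_\alpha,p^\beta_\alpha,A\}$ of separable metric spaces has the
following properties:
\begin{itemize}
\item[(3)] each $p^\beta_\alpha$ is a skeletal surjection;
\item[(4)] countable chains in $A$ have suprema in $A$;
\item[(5)] if $\beta$ is the supremum of a countable chain
$\{\alpha_n\}$, then the maps $p^\beta_{\alpha_n}$ embed $X_\beta$
densely in $\varprojlim X_{\alpha_n}$;
\item[(6)] $X$ is a subspace of $\varprojlim S$, and the restriction
$p_\alpha$ of the $\alpha$-th limit projection to $X$ maps $X$ onto
$X_\alpha$ for each $\alpha$;
\item[(7)] each bounded map $f\colon X\to\mathbb R$ equals
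$g\circ p_\alpha$ for some $\alpha\in A$ and some map
$g\colon X_\alpha\to\mathbb R$.
\end{itemize}

The difficult implication is (i)$\Rightarrow$(ii). In \cite{v1} one
passes to $\beta X$ and represents it as the limit of a continuous
well-ordered system of $\mathrm I$-favorable compacta of smaller
weight. Following E.~Shchepin \cite{sc}, one then shows that the open
sets of finite rank form a $\pi$-base. A further transfinite induction
separates such sets, and the operator is assembled in a product of
cubes. The later proof in \cite{v2} shortens some steps but keeps this
plan.

From that plan we keep only an induction on cardinality, applied to
families of sets closed under the strategy. We work directly in the
given space $Y$. To extend a set $U$, we take an extension supplied by
the inductive hypothesis and delete the closure of the union of all
earlier extensions of sets disjoint from $U$. Condition (2) then holds
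by construction, and one application of the strategy gives (1). This
step, formula \eqref{rec} below, is the main new point. Building a
witness along a chain of smaller substructures is familiar from the
Freese--Nation property of Boolean algebras \cite{hs}, \cite{fks}, and
our induction is modelled on that method. The other two implications
are streamlined forms of known arguments, credited where they occur.
No result of the cited papers is used without proof.

The same proof yields the version of the theorem given in
\cite[Theorem 1.1]{v2}.

\begin{cor}\label{cor}
Conditions {\rm(i)--(iii)} are also equivalent to each of the
following:
\begin{itemize}
\item[(i$'$)] $X$ is $\mathrm I$-favorable;
\item[(ii$'$)] all embeddings of $X$ are $\pi$-regular;
\item[(iii$'$)] some inverse system of separable metric spaces
satisfies {\rm(3)--(6)}.
\end{itemize}
\end{cor}

\section{The open-open game on co-zero sets}

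Let $\Sigma_X$ be the family of non-empty co-zero subsets of $X$. In
round $n=0,1,\dots$ Player I names a member of $\Sigma_X$, and Player
II answers with a subset $U_n\in\Sigma_X$ of it. Player I wins when
$\bigcup_nU_n$ is dense. Thus a \emph{winning strategy} for Player I
is a function $\sigma\colon\bigcup_{n\geq0}\Sigma_X^n\to\Sigma_X$ such
that $\bigcup_nU_n$ is dense whenever $U_n\in\Sigma_X$ and
$U_n\subset\sigma(U_0,\dots,U_{n-1})$ for all $n\geq0$. If there is
one, $X$ is \emph{$\mathrm I$-favorable with respect to co-zero sets}.
Allowing both players all non-empty open sets gives the definition of
an \emph{$\mathrm I$-favorable} space. In either game a winning
strategy remains winning when its values are replaced by smaller
admissible sets, since this only restricts Player II.

Given a winning strategy $\sigma$, call $\mathcal P\subset\Sigma_X$
\emph{stable} if it contains $\sigma(s)$ for each finite sequence $s$
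of its members, including the empty sequence, and contains $U\cap V$
whenever $U,V\in\mathcal P$ meet. The union of a non-empty chain of
stable families is stable. Since we are closing under countably many
finitary operations, each $\mathcal F\subset\Sigma_X$ lies in a
smallest stable family, of cardinality at most
$|\mathcal F|+\aleph_0$.

The next observation is essentially \cite[Lemma 9]{kp1}; compare
\cite[Theorem 1.6]{dkz}.

\begin{lem}\label{stable}
Let $\mathcal P$ be stable and let $G\subset X$ be open and non-empty.
There is $V\in\mathcal P$ such that every $W\in\mathcal P$ which meets
$V$ also meets $G$. In particular, $V$ meets $G$.
\end{lem}

\begin{proof}
Otherwise each $V\in\mathcal P$ meets some $W\in\mathcal P$ disjoint
from $G$, and Player II can answer $V$ with $V\cap W\in\mathcal P$. If
he plays in this way against $\sigma$, all moves stay in $\mathcal P$
and all his answers miss $G$. This is impossible because $\sigma$ is
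winning.
\end{proof}

The strategy in the following lemma is of the kind used in
\cite[Theorem 2]{kp2}.

\begin{lem}\label{strategy}
Suppose an inverse system $\{X_\alpha,p^\beta_\alpha,A\}$ of separable
metric spaces satisfies {\rm(3)--(6)}. Then Player I has a strategy
which names only co-zero sets and wins against arbitrary non-empty
open answers.
\end{lem}

\begin{proof}
Call a subset of $X$ \emph{$\alpha$-open} if it equals
$p_\alpha^{-1}(O)$ for a non-empty open $O\subset X_\alpha$. An
$\alpha$-open set belongs to $\Sigma_X$ and is $\gamma$-open for all
$\gamma\geq\alpha$. As $\alpha$ varies, these sets form a base for
$X$. For each $\alpha$ fix $\alpha$-open sets $V_{\alpha,k}$,
$k\in\omega$, whose images form a base for $X_\alpha$. Fix also a
surjection $n\mapsto(i_n,k_n)$ of $\omega$ onto $\omega\times\omega$
with $i_n\leq n$.

Player I starts with some $\alpha_0\in A$. Having chosen
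$\alpha_0\leq\dots\leq\alpha_n$, he plays $V_{\alpha_{i_n},k_n}$ in
round $n$. After the answer $U_n$ he chooses
$\alpha_{n+1}\geq\alpha_n$ and an $\alpha_{n+1}$-open set
$W_n\subset U_n$. In this way every $V_{\alpha_i,k}$ is eventually
played.

Let $\beta=\sup_n\alpha_n$ and let $G\subset X$ be open and non-empty.
Then $G$ contains a $\gamma$-open set $p_\gamma^{-1}(O)$ with
$\gamma\geq\beta$, so $p_\beta(G)\supset p^\gamma_\beta(O)$. By (3),
$\overline{p_\beta(G)}$ has non-empty interior. By (5), the sets
$p_\beta(V_{\alpha_i,k})$ form a base for $X_\beta$, so one of them
lies in $\overline{p_\beta(G)}$. If the corresponding $V_{\alpha_i,k}$
is played in round $n$, then
$p_\beta(W_n)\subset\overline{p_\beta(G)}$. Since $W_n$ is
$\beta$-open, it follows that $W_n$ meets $G$. Hence $\bigcup_nU_n$ is
dense.
\end{proof}

\section{Proof of Theorem 1.1 and Corollary 1.2}

We begin with the main step. Its countable case is a variant of the
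classical extension of open sets from a subspace of a metric space
\cite[\S21, XI]{k}.

\begin{pro}\label{operator}
If $X$ is $\mathrm I$-favorable with respect to co-zero sets, then
every embedding $X\subset Y$ is $\pi$-regular.
\end{pro}

\begin{proof}
Let $\mathcal B\subset\Sigma_X$ consist of the non-empty traces on $X$
of co-zero subsets of $Y$. This is a base for $X$, closed under
non-empty finite intersections. Take a winning strategy and shrink its
values so that they belong to $\mathcal B$. Then $\mathcal B$ is
stable. It therefore suffices to prove, by induction on
$|\mathcal P|$, that \emph{every stable $\mathcal P\subset\mathcal B$
carries a $\pi$-regular operator}.

Suppose $\mathcal P$ is countable. For $U\in\mathcal P$ choose a map
$f_U\colon Y\to\I$ with $U=\{x\in X:f_U(x)>0\}$, and rescale these
maps so that $\sum_{U\in\mathcal P}\sup f_U<\infty$. The function
$g_U=\sum\{f_W:W\in\mathcal P,\ W\cap U=\varnothing\}$ is continuous
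and vanishes on $U$. Hence the open set
\[
\reg(U)=\{y\in Y:f_U(y)>g_U(y)\}
\]
has trace $U$ on $X$. If $U,W\in\mathcal P$ are disjoint, then
$f_U>f_W$ on $\reg(U)$ and $f_W>f_U$ on $\reg(W)$, which gives (2).

Now let $\mathcal P=\{U_\alpha:\alpha<\tau\}$, where
$\tau=|\mathcal P|$ is uncountable. Let
$\mathcal P_\alpha\subset\mathcal P$ be the smallest stable family
containing $\{U_\beta:\beta\leq\alpha\}$, and put
$\mathcal Q_\alpha=\bigcup_{\beta<\alpha}\mathcal P_\beta$. The family
$\mathcal Q_\alpha$ is stable for $\alpha>0$, and the differences
$\mathcal P_\alpha\setminus\mathcal Q_\alpha$ partition $\mathcal P$.
Since $|\mathcal P_\alpha|<\tau$, there is a $\pi$-regular operator
$d_\alpha$ on $\mathcal P_\alpha$. By recursion on $\alpha$, define
for $U\in\mathcal P_\alpha\setminus\mathcal Q_\alpha$
\begin{equation}\label{rec}
\reg(U)=d_\alpha(U)\setminus
\overline{\bigcup\{\reg(W):W\in\mathcal Q_\alpha,\
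W\cap U=\varnothing\}},
\end{equation}
the closure being taken in $Y$.

Condition (2) is immediate. If two disjoint sets first appear at the
same stage $\alpha$, their extensions are disjoint by (2) for
$d_\alpha$. Otherwise, the extension of the earlier set is deleted
from that of the later one.

We check (1) for $U\in\mathcal P_\alpha\setminus\mathcal Q_\alpha$ by
induction on $\alpha$. For $\alpha=0$ we have $\reg(U)=d_0(U)$, so let
$\alpha>0$. Clearly $\reg(U)\cap X\subset d_\alpha(U)\cap X\subset U$.
Let $G\subset U$ be open in $X$ and non-empty; we must show that
$\reg(U)$ meets $G$. Since $d_\alpha(U)\cap X$ is open and dense in
$U$, we may assume $G\subset d_\alpha(U)$. Apply Lemma \ref{stable} to
$\mathcal Q_\alpha$ and $G$, obtaining $V\in\mathcal Q_\alpha$. As $V$
meets $G$, the inductive hypothesis gives
$\reg(V)\cap G\neq\varnothing$. If $W\in\mathcal Q_\alpha$ misses $U$,
then it misses $G$, hence it misses $V$, and so
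$\reg(W)\cap\reg(V)=\varnothing$ by (2). The open set $\reg(V)$ is
therefore disjoint from the closure deleted in \eqref{rec}. Thus
$\varnothing\neq\reg(V)\cap G\subset\reg(U)$.
\end{proof}

The next proof follows the closing-off scheme of
\cite[Proposition 3.7]{v1}, which draws on work of L.~Shapiro
\cite{sh}. We use a single basic open subset of each $\reg(U)$ instead
of the closure of $\reg(U)$, so neither the countable chain condition
nor a factorization lemma is needed. A related use of finite data
appears in the winning strategy of J.~B\k{a}k and A.~Kucharski
\cite{bk}.

\begin{pro}\label{system}
If all $C^*$-embeddings of $X$ are $\pi$-regular, then $X$ is
skeletally generated.
\end{pro}

\begin{proof}
Let $C$ be the set of all maps $X\to\I$, and embed $X$ in $\I^C$ by
$x\mapsto(f(x))_{f\in C}$. Each $f\in C$ is the restriction of a
coordinate, so this is a $C^*$-embedding. Hence some $\pi$-base
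$\mathcal B$ of $X$ carries a $\pi$-regular operator
$\reg\colon\mathcal B\to\mathcal T_{\I^C}$.

A \emph{box over} $B\subset C$ is a set
$\{y\in\I^C:y_f\in J_f\text{ for all }f\in F\}$, where $F\subset B$ is
finite and the $J_f$ are open intervals of $\mathbb R$ with rational
endpoints. For each non-empty open $G\subset X$ choose
$U\in\mathcal B$ inside $G$, and then a box $b(G)\subset\reg(U)$ which
meets $X$. By (1) and (2),
\begin{equation}\label{box}
\varnothing\neq b(G)\cap X\subset G,\qquad
b(G)\cap b(H)=\varnothing\ \text{ if }\ G\cap H=\varnothing.
\end{equation}

For countable $B\subset C$, let $X_B$ be the image of $X$ under the
projection to $\I^B$, and let $p_B\colon X\to X_B$ be the resulting
map. Let $\mathcal R_B$ be the countable family of non-empty traces on
$X$ of boxes over $B$. Its members are the preimages under $p_B$ of
the members of a base for $X_B$. Let $A$, ordered by inclusion,
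consist of all countable $B\subset C$ such that $b(W)$ is a box over
$B$ for every $W\in\mathcal R_B$.

Since a box involves finitely many coordinates, $A$ is closed under
unions of countable chains. Moreover, every countable $B_0\subset C$
lies in a member of $A$. Indeed, obtain $B_{n+1}$ by adding to $B_n$
the coordinates of the boxes $b(W)$, $W\in\mathcal R_{B_n}$; then
$\bigcup_nB_n\in A$. Thus $A$ is directed, covers $C$ and satisfies
(4).

\smallskip\noindent
\emph{Claim. The map $p_B$ is skeletal for every $B\in A$.}
\smallskip

Let $G\subset X$ be open and non-empty. Write $b(G)=K\cap L$, where
$K$ is a box over $B$ and $L$ is a box over $C\setminus B$. Then
$V=K\cap X$ belongs to $\mathcal R_B$. Take any $W\in\mathcal R_B$
with $W\subset V$. The box $b(W)$ contains a point of $W$, so
$b(W)\cap K\neq\varnothing$. This intersection depends only on
coordinates in $B$, while the non-empty set $L$ depends only on the
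other coordinates. Hence $b(W)\cap K\cap L\neq\varnothing$, and $W$
meets $G$ by \eqref{box}. So $p_B(G)$ meets every non-empty basic open
subset of $p_B(V)$. The non-empty open set $p_B(V)$ is therefore
contained in $\overline{p_B(G)}$, which proves the claim.

\smallskip
Consider $S=\{X_B,p^D_B,A\}$, where $p^D_B\colon X_D\to X_B$ is the
projection for $B\subset D$. These maps are onto. They are skeletal by
the claim, because $p^D_B(O)=p_B(p_D^{-1}(O))$ for $O\subset X_D$.
This gives (3).

If $B$ is the union of a chain $\{B_n\}$ in $A$, then
$\I^B=\varprojlim\I^{B_n}$. So $X_B$ is a subspace of
$\varprojlim X_{B_n}$, and it is dense because it projects onto each
$X_{B_n}$. This is (5). In the same way,
$\I^C=\varprojlim\{\I^B:B\in A\}$ gives (6). Finally, each $f\in C$
belongs to some $B\in A$ and is then the composition of $p_B$ with a
coordinate map. Rescaling gives (7).
\end{proof}

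\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii) and
(iii)$\Rightarrow$(i) follow from Proposition \ref{operator},
Proposition \ref{system} and Lemma \ref{strategy}, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Proposition \ref{operator} gives (i)$\Rightarrow$(ii$'$), and Lemma
\ref{strategy} gives (iii$'$)$\Rightarrow$(i$'$). The implications
(ii$'$)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iii$'$) are trivial.
For (i$'$)$\Rightarrow$(i), shrink the values of a winning strategy to
non-empty co-zero sets and restrict it to co-zero answers.
\end{proof}

\end{document}
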